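\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\inv{^{-1}}
\newcommand\RB{{\mathbb R}}
\newcommand\CB{{\mathbb C}}
\newcommand\ZB{{\mathbb Z}}
\newcommand\TB{{\mathbb T}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Continuous Quotients for Lattice Actions via Highest Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a higher rank lattice act on a compact manifold whose fundamental group
maps onto a torsion free nilpotent group. Fisher and Whyte proved that if the
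action is $\pi_1$-hyperbolic and preserves a measure of full support, then it
has the corresponding nilmanifold action as a continuous quotient. We give a
short proof that uses no cocycle superrigidity, algebraic hulls or ergodic
theorems. One coordinate of the quotient map is the sum of a geometric series,
and the defining relations of a highest weight module supply the others. The
proof also shows that the invariant measure is unnecessary.
\end{abstract}

\maketitle

\section{{\bf Introduction}}
\label{section:introduction}

Let $\Gamma$ be a lattice in a semisimple Lie group $G$ whose simple factors
all have real rank at least two. A theorem of Fisher and Whyte
\cite[Theorem 3.2]{FW} turns hyperbolicity of a $\Gamma$ action on the
fundamental group of a compact manifold $M$ into an equivariant map from $M$
to a nilmanifold. This paper gives a simpler proof of that theorem, under
fewer hypotheses. For tori and subgroups of $SL_n(\ZB)$ the result reads:

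\begin{corollary}
\label{corollary:torus}
Let a finite index subgroup $\Gamma<SL_n(\ZB)$, $n\geq3$, act continuously on
a compact connected manifold $M$, and let $\rho:\pi_1(M)\to\ZB^d$ be onto.
Suppose that the action lifts to the cover defined by $\ker\rho$, and that no
nonzero vector of $\ZB^d\otimes\RB$ has a bounded $\Gamma$ orbit. Then $\rho$
is induced by a continuous $\Gamma$ equivariant map $M\to\TB^d$.
\end{corollary}

The general statement is Theorem \ref{theorem:main}. Unlike the theorem of
\cite{FW}, it assumes neither an invariant measure nor irreducibility of
$\Gamma$, and for connected $G$ it does not pass to a subgroup of finite
index.

The proof in \cite{FW} encodes the problem in a cocycle with values in
$G\ltimes N$, with $N$ nilpotent. A measurable solution on each ergodic
component comes from the theorem of Zimmer \cite{Z} and Lewis that the
algebraic hull is reductive. That theorem is part of the theory of cocycle
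superrigidity; the account in \cite[\S3]{FM} uses Oseledets' theorem and an
integrability estimate for induced cocycles. Continuity of the solution is
then obtained from an argument of Margulis and Qian \cite{MQ}.

The closest work to ours is that of Brown, Rodriguez Hertz and Wang
\cite{BRW}. They dispense with the measure, but assume that a single element
of $\Gamma$ is hyperbolic on $\Lie(N)$. This excludes zero weights, so their
theorem does not contain that of \cite{FW}. We take from them the plan of
inducing to $G$, controlling the cusps by \cite{LMR}, solving the problem for
one diagonal element, and passing to its centralizer by uniqueness. The
geometric series goes back to Franks \cite{Fr}. Deriving semiconjugacies from
shadowing is also classical \cite{W}, and shadowing for finitely generated
groups is studied in \cite{OT}.

What appears to be new is that only the highest weight coordinate has to be
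constructed. Each defining relation of a highest weight module involves at
most one simple root, and in higher rank it can be checked inside the
centralizer of an element that expands this coordinate. Zero weights, and
resonances between weights and roots, therefore never come up. The only
substantial facts used about $\Gamma$ are Margulis' superrigidity for linear
representations, which is already needed in \cite{FW} to form $G\ltimes N$,
and two standard metric estimates that are elementary when $\Gamma$ is
cocompact.

\section{{\bf Preliminaries}}
\label{section:preliminaries}

In this section $G$ is a connected, simply connected semisimple Lie group
whose simple factors have real rank at least two, and $\Gamma<G$ is a lattice.
Fix a finite symmetric generating set $S$ of $\Gamma$. Let $\ell$ be the word
length on $G$ defined by a compact symmetric neighborhood of the identity.
Choose a Borel set $D$ with $G=\bigsqcup_{\gamma\in\Gamma}D\gamma$ such that
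each $k\in D$ minimizes $\ell$ on $k\Gamma$. For $k\in D$ we then have
$\ell(k)\leq\ell(k\gamma)$ and $\ell(\gamma)\leq2\ell(k\gamma)$, so a compact
set meets only finitely many of the sets $D\gamma$.

We quote three results.

\smallskip\noindent
{\bf (A) Superrigidity} (Margulis \cite[Chapter VII]{M}; in this form
\cite[\S1]{FM}). Every finite dimensional real representation of $\Gamma$ has
the form $\gamma\mapsto\pi(\gamma)\kappa(\gamma)$, where $\pi$ is a continuous
representation of $G$, $\kappa$ is a representation of $\Gamma$ with bounded
image, and $\pi(\Gamma)$ commutes with $\kappa(\Gamma)$.

\smallskip\noindent
{\bf (B) Metric estimates} (\cite{LMR}; in this generality
\cite[Theorems 5.1 and 5.3]{dlS}). The $S$ word length on $\Gamma$ is at most
a constant times $\ell$, and $\int_De^{\varepsilon\ell(k)}\,dk<\infty$ for
some $\varepsilon>0$.

\smallskip\noindent
{\bf (C) Highest weight modules} (Harish-Chandra; see
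\cite[Theorem 21.4]{H}). Let $\fg=\Lie(G)$. Let $\fh$ be a Cartan subalgebra
of $\fg_\CB$, with simple roots $\alpha_i$ and root vectors $e_i,f_i$ for
$\alpha_i,-\alpha_i$. The finite dimensional irreducible $\fg_\CB$ module of
highest weight $\lambda$ is presented by one generator $\xi$ and the relations
\begin{equation}
\label{equation:relations}
H\xi=\lambda(H)\xi\quad(H\in\fh),\qquad e_i\xi=0,\qquad
f_i^{\lambda(\alpha_i^\vee)+1}\xi=0.
\end{equation}

We take $\fh$ to be the complexification of a Cartan subalgebra of $\fg$
containing a maximal $\RB$-split abelian subalgebra $\fa$. We order weights
lexicographically, beginning with a basis of $\fa$. Each $\alpha_i|_\fa$ is
then zero or a simple restricted root \cite[21.8]{B}. Apart from (A) and (B),
the rank assumption enters only through the following lemma.

\begin{lemma}
\label{lemma:roots}
Let $V$ be a nontrivial irreducible finite dimensional complex representation
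of $G$, and let $\xi$ be a highest weight vector of $V^*$. For each $i$ there
is $H_i\in\fa$ with $\alpha_i(H_i)=0$ such that $b_i=\exp H_i$ satisfies
$\xi\circ b_i=2\xi$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the weight of $\xi$. We need $\alpha_i(H_i)=0$ and
$\lambda(H_i)=-\log2$, so it suffices to show that $\mu=\lambda|_\fa$ is not a
multiple of a simple restricted root. Since $G$ has no compact factors, $\fa$
acts nontrivially on $V^*$. It acts with trace zero, and $\mu$ is its largest
weight, so $\mu\neq0$. The weights of $\fa$ are invariant under the restricted
Weyl group, so $\mu$ is dominant. Suppose that $\mu=t\beta$ with $\beta$
simple. Pairing with $\beta$ gives $t>0$. By the rank assumption $\beta$ has a
neighbor in the restricted Dynkin diagram, and pairing with that neighbor
gives $t\leq0$, a contradiction.
\end{proof}

Let $\fl_i$ be the centralizer of $H_i$ in $\fg$, and let $L_i<G$ be the
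corresponding connected subgroup. Then $L_i$ commutes with $b_i$ and contains
every $b_j$. Moreover $(\fl_i)_\CB$ contains $\fh$, $e_i$ and $f_i$. Hence the
$\fl_i$ generate $\fg$, and the $L_i$ generate $G$.

Finally, suppose that $\Gamma$ acts by automorphisms on a simply connected
nilpotent Lie group $N$, for instance a vector space. Give $N$ a right
invariant Riemannian metric $d$.

\begin{defn}
A map $y:\Gamma\to N$ is an $r$-pseudo-orbit if
$d(y(s\gamma),s(y(\gamma)))\leq r$ for all $s\in S$ and $\gamma\in\Gamma$. A
point $n$ $R$-shadows $y$ if $d(y(\gamma),\gamma(n))\leq R$ for all $\gamma$.
The action has shadowing if for every $r$ there is an $R$ such that each
$r$-pseudo-orbit is $R$-shadowed by some point. The action is expansive if the
identity is the only point of $N$ with bounded orbit.
\end{defn}

\section{{\bf Main Theorem and Proof}}
\label{section:maintheorem}

Let $\Gamma$ act continuously on a compact connected manifold $M$, and let
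$\rho:\pi_1(M)\to\Lambda$ be a surjection onto a finitely generated torsion
free nilpotent group. Let $\tilde M$ be the cover defined by $\ker\rho$, with
$\Lambda$ acting on the right. A lift of the action to $\tilde M$ determines
an action of $\Gamma$ on $\Lambda$ by the rule
$\gamma(x\tau)=(\gamma x)\gamma(\tau)$, for $x\in\tilde M$ and
$\tau\in\Lambda$. This action extends to the Malcev completion $N$ of
$\Lambda$, so $\Gamma$ acts on $N/\Lambda$ and on $\fn=\Lie(N)$.

\begin{defn}[\cite{FW}]
The action on $M$ is $\pi_1$-hyperbolic if it lifts to $\tilde M$ and, on each
nonzero invariant subspace of $\fn$, some element of $\Gamma$ has an
eigenvalue off the unit circle.
\end{defn}

In this case the action on $N$ is expansive. Indeed, the vectors of $\fn$ with
bounded orbit form an invariant subspace on which all eigenvalues have modulus
one, and $\exp:\fn\to N$ is an equivariant homeomorphism.

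\begin{theorem}
\label{theorem:main}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$ whose simple
factors have real rank at least two. Let $\Gamma$ act on $M$ as above. Suppose
that the action is $\pi_1$-hyperbolic, or just that it lifts to $\tilde M$ and
the action on $N$ is expansive. Then there is a continuous $\Gamma$
equivariant map $\psi:M\to N/\Lambda$ with $\psi_*=\rho$.
\end{theorem}

Corollary \ref{corollary:torus} is a case with $\Lambda=\ZB^d$. If $G$ is
allowed finitely many components, the theorem applies to $\Gamma\cap G^0$,
because expansiveness passes to subgroups of finite index.

Replacing $G$ by its universal cover and $\Gamma$ by its preimage, we assume
from now on that $G$ is simply connected. The main step is the following.

\begin{proposition}
\label{proposition:linear}
Every expansive linear action of $\Gamma$ on a finite dimensional real vector
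space $V$ has shadowing.
\end{proposition}

\begin{proof}
Write the representation as $\pi\kappa$ by (A), and choose a $\kappa$
invariant norm. The substitution $y(\gamma)\mapsto\kappa(\gamma)\inv y(\gamma)$
carries pseudo-orbits and orbits of $\pi\kappa$ to those of $\pi$, and it
preserves all the relevant distances. So it suffices to treat $\pi$. By
expansiveness $\pi(G)$ fixes no nonzero vector. After complexifying and
splitting into irreducible summands, we may assume that $V$ is as in Lemma
\ref{lemma:roots}. By scaling, it is enough to shadow a $1$-pseudo-orbit $y$
at a distance independent of $y$.

\smallskip\noindent
{\it Step 1: extending $y$ to $G$.}
Define a locally bounded Borel map $Y:G\to V$ by $Y(k\gamma)=k\,y(\gamma)$ for
$k\in D$, $\gamma\in\Gamma$. The operator norm of $g\in G$ on $V$ is at most
exponential in $\ell(g)$. Telescoping along a shortest word for
$\delta\in\Gamma$ and using (B) gives
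$|y(\delta\gamma)-\delta y(\gamma)|\leq e^{c_0\ell(\delta)}$. Given $h\in G$
and $k\in D$, write $hk=k'\delta$ with $k'\in D$ and $\delta\in\Gamma$. Both
$\ell(k')$ and $\ell(\delta)$ are at most $2(\ell(h)+\ell(k))$, so
$$|Y(hk\gamma)-hY(k\gamma)|=|k'(y(\delta\gamma)-\delta y(\gamma))|
\leq e^{c(\ell(h)+\ell(k))}.$$
The constants $c_0$ and $c$ do not depend on $y$. By (B) we can fix
$p\in(0,1]$ with $\int_De^{pc\ell(k)}dk<\infty$. If $\Gamma$ is cocompact we
take $p=1$.

For a measurable vector valued function $u$ on $G$, considered up to null
sets, put
$$u^h(g)=u(hg),\qquad
\|u\|=\int_{G/\Gamma}\ \sup_{\gamma\in\Gamma}|u(g\gamma)|^p\,dg .$$
This quantity is countably subadditive and vanishes only for $u=0$. It
satisfies $\|u^h\|=\|u\|$ and $\|tu\|=|t|^p\|u\|$. Write $u\sim u'$ if
$\|u-u'\|$ has a finite bound independent of $y$. This equivalence relation is
preserved by sums, by translations and by fixed linear maps. We have shown
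that
\begin{equation}
\label{equation:almost}
Y^h\sim hY\qquad\text{for each }h\in G.
\end{equation}

\smallskip\noindent
{\it Step 2: correcting one coordinate.}
For $b\in G$ we claim:
\begin{equation}\tag{$*$}
\text{if $u^b\sim2u$, there is a unique $\hat u\sim u$ with
$\hat u^b=2\hat u$.}
\end{equation}
Indeed, put
$$\hat u=\lim_{n\to\infty}2^{-n}u^{b^n}
=u+\sum_{n\geq0}2^{-n-1}(u^b-2u)^{b^n}.$$
The values of $\|\cdot\|$ on the terms of the series add up to
$\|u^b-2u\|/(2^p-1)$. So the series converges almost everywhere,
$\hat u\sim u$, and $\hat u^b=2\hat u$. The difference $w$ of two solutions
satisfies $\|w\|=\|w^b\|=2^p\|w\|<\infty$, so $w=0$.

Take $\xi$, $b_i$ and $L_i$ from Section \ref{section:preliminaries}. The
element $b_i$ is diagonalizable on $V$. Let $P_i$ be the projection onto its
eigenspace for the eigenvalue $2$, along the other eigenspaces. Then $P_i$
commutes with $L_i$, and $\xi P_i=\xi$. By \eqref{equation:almost} we may
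apply $(*)$ to $P_iY$, obtaining $Y_i\sim P_iY$ with $Y_i^{b_i}=2Y_i$.

Let $z\in L_i$. The functions $Y_i^z$ and $zY_i$ are both equivalent to
$zP_iY$. Both solve $u^{b_i}=2u$, since $z$ commutes with $b_i$. By
uniqueness, $Y_i^z=zY_i$. Taking $z=b_1$, we see that every $\xi Y_i$ solves
$u^{b_1}=2u$. Since $\xi Y_i\sim\xi Y$, uniqueness shows that $\phi=\xi Y_i$
does not depend on $i$. Thus
\begin{equation}
\label{equation:phi}
\phi\sim\xi Y,\qquad
\phi^z=\xi zY_i\quad\text{for all $i$ and all $z\in L_i$.}
\end{equation}

\smallskip\noindent
{\it Step 3: $\phi$ is locally integrable.}
Since $\phi\sim\xi Y$ and $Y$ is locally bounded, $|\phi|^p$ is locally
integrable. This suffices if $p=1$.

In general, let $B\subset L_i$ be compact with nonempty interior. The
functions $z\mapsto\xi(zv)$, $v\in V$, form a finite dimensional space of
analytic functions on $L_i$, and no nonzero one vanishes on $B$. Compactness
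of the unit sphere of this space gives
$|\xi(v)|^p\leq C_B\int_B|\xi(zv)|^p\,dz$. With $v=Y_i(g)$,
equation \eqref{equation:phi} and Fubini's theorem give
\begin{equation}
\label{equation:mean}
|\phi(g)|^p\leq C_B\int_B|\phi(zg)|^p\,dz\qquad\text{for almost every }g.
\end{equation}
The images of the countably many product maps
$L_{i_m}\times\dots\times L_{i_1}\to G$ cover $G$. By Sard's theorem one of
these maps is a submersion at some point, hence on a compact neighborhood
$B_m\times\dots\times B_1$ of that point. The image of Haar measure on this
neighborhood has bounded density and compact support $\Omega$. Applying
\eqref{equation:mean} $m$ times gives
$|\phi(g)|^p\leq C\int_\Omega|\phi(hg)|^p\,dh$ almost everywhere. The right
side is locally bounded in $g$, so $\phi$ is locally integrable.

\smallskip\noindent
{\it Step 4: $\phi$ is a coordinate of a true orbit.}
Let $h\in G$ act on distributions on $G$ by $u\mapsto u^{h\inv}$, and on $V^*$
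by $\eta\mapsto\eta h\inv$. Differentiation makes both spaces $\fg_\CB$
modules. Let $W_i\subset V^*$ be the span of the $L_i$ orbit of $\xi$. By
\eqref{equation:phi} and Step 3, $\eta\mapsto\eta Y_i$ is an $L_i$ equivariant
linear map from $W_i$ to distributions, and it sends $\xi$ to $\phi$. It
therefore commutes with $\fh$, $e_i$ and $f_i$. As $i$ is arbitrary, $\phi$
satisfies all the relations \eqref{equation:relations}.

By (C) there is a $\fg_\CB$ module map from all of $V^*$ to distributions that
sends $\xi$ to $\phi$. Write it as $\eta\mapsto\eta\Phi$, where $\Phi$ is a
$V$ valued distribution. Its equivariance means that
$$\frac{d}{dt}\Big|_{t=0}\Phi^{\exp tX}=d\pi(X)\Phi\qquad(X\in\fg).$$
Hence every right invariant vector field annihilates $g\inv\Phi(g)$. Since $G$
is connected, $\Phi(g)=gv$ for some $v\in V$.

Now $\xi Y\sim\phi=\xi\Phi$, so for each $h\in G$ we get from
\eqref{equation:almost} that
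$$\xi hY\sim(\xi Y)^h\sim(\xi\Phi)^h=\xi h\Phi.$$
By irreducibility finitely many of the functionals $\xi h$ span $V^*$, so
$Y\sim\Phi$. Finally $(Y-\Phi)(k\gamma)=k(y(\gamma)-\gamma v)$, whence
$$\sup_{\gamma}|y(\gamma)-\gamma v|^p\int_D|\pi(k)\inv|_{\rm op}^{-p}\,dk
\leq\|Y-\Phi\|.$$
The integral is positive, so $v$ shadows $y$ at a distance independent of $y$.
\end{proof}

The passage to nilpotent groups is formal.

\begin{lemma}
\label{lemma:nilpotent}
Every expansive action of $\Gamma$ by automorphisms of a simply connected
nilpotent Lie group $N$ has shadowing.
\end{lemma}

\begin{proof}
The center $Z$ of $N$ is a vector space, and it has shadowing by Proposition
\ref{proposition:linear}. Give $N/Z$ the quotient metric. We claim that if the
image in $N/Z$ of an $r$-pseudo-orbit $y$ is $R$-shadowed by $nZ$, then $y$ is
$R'$-shadowed by a point of $nZ$, where $R'$ depends only on $r$ and $R$.

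Write $y(\gamma)=k(\gamma)z(\gamma)\gamma(n)$ with $z(\gamma)\in Z$ and
$d(k(\gamma),1)\leq R$. For $s\in S$,
$$y(s\gamma)\,s(y(\gamma))\inv
=k(s\gamma)\,\big[z(s\gamma)\,s(z(\gamma))\inv\big]\,s(k(\gamma))\inv .$$
So the bracketed term lies in a compact subset of $Z$ depending only on $r$
and $R$. Thus $z$ is a pseudo-orbit in $Z$, and some $z_0\in Z$ shadows it at
a distance depending only on $r$ and $R$. The claim follows, because
$y(\gamma)\gamma(z_0n)\inv=k(\gamma)z(\gamma)\gamma(z_0)\inv$.

Applied to $y\equiv1$, the claim shows that a coset with bounded orbit in
$N/Z$ contains a point with bounded orbit in $N$. So the action on $N/Z$ is
expansive. It has shadowing by induction on dimension, and the claim then
gives shadowing for $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
As $N/\Lambda$ is aspherical, some continuous map $M\to N/\Lambda$ induces
$\rho$. Let $f:\tilde M\to N$ be a $\Lambda$ equivariant lift. For $s\in S$
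the continuous function $d(f(sx),s(f(x)))$ is $\Lambda$ invariant, because $d$
is right invariant. Since $M$ is compact, these functions have a common bound
$r$. So $y_x(\gamma)=f(\gamma x)$ is an $r$-pseudo-orbit for every
$x\in\tilde M$.

By Lemma \ref{lemma:nilpotent} some point $\tilde\psi(x)$ $R$-shadows $y_x$,
with $R$ independent of $x$. This point is unique: if $n$ and $n'$ both shadow
$y_x$, then $n'n\inv$ has bounded orbit. For $\delta\in\Gamma$ and
$\tau\in\Lambda$ we have $y_{\delta x}(\gamma)=y_x(\gamma\delta)$ and
$y_{x\tau}(\gamma)=y_x(\gamma)\gamma(\tau)$. Uniqueness therefore gives
$$\tilde\psi(\delta x)=\delta(\tilde\psi(x)),\qquad
\tilde\psi(x\tau)=\tilde\psi(x)\tau.$$
If $x_j\to x$, the sequence $\tilde\psi(x_j)$ is bounded, since it stays
within $R$ of $f(x_j)$. Each of its limit points $R$-shadows $y_x$, and so
equals $\tilde\psi(x)$. Thus $\tilde\psi$ is continuous. It descends to a
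$\Gamma$ equivariant map $\psi:M\to N/\Lambda$, and $\psi_*=\rho$ because
$\tilde\psi$ is $\Lambda$ equivariant.
\end{proof}

As in \cite{FW}, $M$ need not be a manifold. The proof applies to any compact
metrizable space for which covering space theory holds. The map $f$ still
exists, by Tietze's theorem, since it amounts to a section of a bundle over
$M$ whose fiber $N$ is homeomorphic to a Euclidean space.

\section{{\bf Examples}}
\label{section:examples}

Let $SL_3(\ZB)$ act by conjugation on $V=\mathfrak{sl}_3(\RB)$ and on the
torus $\TB^8=V/\mathfrak{sl}_3(\ZB)$. The action on $V$ is expansive, but
every element has $1$ as an eigenvalue, so this case lies outside \cite{BRW}.
In our proof $\xi(v)$ is the matrix entry $v_{31}$, and
$$b_1=\diag(t,t,t^{-2}),\qquad b_2=\diag(t^2,t\inv,t\inv),\qquad t^3=1/2.$$
The geometric series for $b_1$ corrects the entries $v_{31},v_{32}$, and the
one for $b_2$ corrects $v_{31},v_{21}$. The diagonal entries are fixed by all
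diagonal matrices, so no such series reaches them. Step 4 recovers them from
the derivatives $f_1f_2\phi$ and $f_2f_1\phi$.

Since no measure is needed, the theorem applies to every action of $SL_3(\ZB)$
by homeomorphisms of $\TB^8$ whose generators are sufficiently $C^0$ close to
the linear ones. To see that such an action lifts, fix a finite presentation
and lift each generator close to its linear model. Each relator becomes a deck
transformation close to the identity, and so is trivial. Hence every such
perturbation has the linear action as a continuous quotient.

Neither hypothesis of Proposition \ref{proposition:linear} can simply be
dropped. For the trivial action on $\RB$, which is not expansive, word length
is a pseudo-orbit that no point shadows. For $SL_2(\RB)$ every weight is a
multiple of the simple root, so Lemma \ref{lemma:roots} fails. So does the
theorem, as the actions of free groups on $\TB^2$ in \cite[\S4]{FW} show.

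\end{document}
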